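\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def \N {\mathbb N}
\def \E {\mathbb E}
\def \J {\mathcal J}
\def \eps {\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{Lifting generic points by random sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be a joining of an ergodic measure $\mu$, carried by a system $(X,T)$ with weak specification, and an invariant measure $\nu$ of another system $(Y,S)$. T.\ Downarowicz and B.\ Weiss proved that every point $y$ quasi-generic for $\nu$ can be paired with a $\mu$-generic point $x$ so that $(x,y)$ is quasi-generic for $\xi$. We give a short, self-contained proof, based on the law of large numbers for pairwise independent variables. The pair we obtain generates $\xi$ along the very sequence along which $y$ generates $\nu$. In particular, it is generic whenever $y$ is.
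\end{abstract}

\maketitle

\section{Introduction}\label{S1}

\noindent\emph{The notions appearing in this section are defined in Section \ref{S2}.}
\medskip

If a pair $(x,y)$ generates a joining of two invariant measures, then $x$ and $y$ generate the marginals. The lifting problem goes the other way: the joining and the point $y$ are prescribed, and one looks for $x$. T.\ Kamae \cite{K1} solved it for full shifts on finite alphabets, on the way to characterizing the subsequences which preserve normality. Related lifting lemmas, in which the new coordinate is a point of a full shift or a concatenation of long pieces of orbits, appear in \cite{CDS} and \cite[Proposition 3.1]{KKLR}. T.\ Downarowicz and B.\ Weiss found $x$ inside a system given in advance:

\begin{thm}\label{dw}{\rm\cite[Theorem 1.3]{DW}}
Consider topological dynamical systems $(X,T)$ and $(Y,S)$, the first of which has the weak specification property. Let $\xi$ be a joining of an ergodic measure $\mu$ on $X$ and an invariant measure $\nu$ on $Y$. Then for every $y\in Y$ quasi-generic for $\nu$ one can find $x\in X$ such that $x$ is generic for $\mu$ and $(x,y)$ is quasi-generic for $\xi$.
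\end{thm}

Their proof cuts the orbit of $y$ into blocks by means of Rokhlin towers in a topological model of an auxiliary disjoint system. It matches these with blocks of $X$ by rational approximation of conditional probabilities, and then repairs the resulting point by a barycenter argument. A way to avoid the repair is sketched at the end of \cite{DW}. A second route combines Kamae's lifting theorem for systems with vague specification \cite{K2} with the work of M.\,E.\ Can and A.\ Trilles \cite{CT}, by which weak specification implies vague specification.\footnote{Our description of \cite{K2} follows \cite{CT} and \cite{D}. We have not compared it with the original text.} The recent extension of Theorem \ref{dw} to F\o lner sequences \cite{D} uses that theorem as an ingredient.

The aim of this note is a simpler proof. The argument never passes to a subsequence, so it yields a little more than Theorem \ref{dw}:

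\begin{thm}\label{main}
Let $(X,T)$, $(Y,S)$, $\mu$, $\nu$ and $\xi$ be as in Theorem \ref{dw}. If $y\in Y$ generates $\nu$ along $\J$, then there is a point $x\in X$, generic for $\mu$, such that $(x,y)$ generates $\xi$ along the same $\J$.
\end{thm}

With $\J=\N$, generic points lift to generic pairs, which the statement in \cite{DW} does not provide. For full shifts, Theorem \ref{main} is due to Kamae \cite{K1}.

The main difficulty is to choose the times at which the blocks begin. They must be well separated, almost as dense as the separation permits, and must sample the orbit of $y$ fairly. An arithmetic progression may fail to do so, already when $y$ is periodic. We take the times at which a circle rotation, with \emph{random angle and random starting point}, visits an arc. The visits are pairwise independent events, so the sample is almost surely fair, whatever $y$ is. With positive probability the angle is such that the visits are well separated. If the $X$-blocks are also drawn at random, one application of the law of large numbers does both the cutting and the matching. Apart from it, we need only the ergodic theorem and basic facts on weak* convergence.

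Several ideas come from \cite{DW}: filling in blocks according to conditional probabilities, cutting at the visits of an auxiliary system such as a rotation (Proposition 3.7 there), shadowing in stages with summable errors (Lemma 3.1), and admitting only blocks which are nearly generic for $\mu$ (the closing sketch). The pairwise independence of a random arithmetic progression is a classical device, see \cite{J,CG}. What we add is the use of this device in Lemma \ref{sample}, and a way of combining the stages which needs no growth conditions.

\medskip
Section \ref{S2} fixes the notation. Section \ref{S3} contains two lemmas, one on sampling and one giving an approximate lift. In Section \ref{S4} we iterate the second lemma and obtain Theorem \ref{main}.

\section{Preliminaries}\label{S2}

As in \cite{DW}, a \emph{topological dynamical system} is a compact metric space with a continuous surjection. All metrics are denoted by $d$. The product $X\times Y$ carries the maximum metric and the map $R=T\times S$. A \emph{joining} of $\mu$ and $\nu$ is an $R$-invariant Borel probability measure with these marginals. The marginal on $X$ of a measure $\sigma$ on $X\times Y$ is written $\bar\sigma$.

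For a finite signed Borel measure $\sigma$ on a compact metric space $Z$ we put
$$
\|\sigma\|=\sup\Bigl\{\Bigl|\int f\,d\sigma\Bigr| : f:Z\to[0,1]\text{ is $1$-Lipschitz}\Bigr\}.
$$
For nonnegative measures, convergence in this norm is the same as weak* convergence, and the norm is the total mass. Two probability measures are at distance at most $1$. Moreover, $\|\delta_z-\delta_{z'}\|\le d(z,z')$ for Dirac measures, and $\|\bar\sigma\|\le\|\sigma\|$.

Intervals of times, such as $[m,n)$, consist of integers. For $x\in X$ we let
$$
\Sigma_x[m,n)=\sum_{m\le i<n}\delta_{T^ix},
$$
and we use the same notation in $(Y,S)$ and in $(X\times Y,R)$. Let $\J\subset\N$ be infinite. The point $x$ \emph{generates $\mu$ along $\J$} if $\frac1n\Sigma_x[0,n)\to\mu$ as $n\to\infty$, $n\in\J$. It is \emph{quasi-generic} for $\mu$ if this happens for some $\J$, and \emph{generic} if it happens for $\J=\N$. By the ergodic theorem, almost every point is generic for an ergodic measure.

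\begin{defn}\label{spec}
The system $(X,T)$ has the \emph{weak specification property} if to each $\eps>0$ one can assign a function $M_\eps:\N\to\N$, with $M_\eps(l)/l\to0$ as $l\to\infty$, so that the following holds. Given finitely many points $u_j\in X$ and intervals $[a_j,a_j+l_j)$, $a_j\ge0$, whose gaps satisfy $a_{j+1}-(a_j+l_j)\ge M_\eps(l_{j+1})$, there is $x\in X$ with
$$
d(T^{a_j+s}x,T^su_j)\le\eps\quad\text{for all $j$ and all }s\in[0,l_j).
$$
We say that $x$ \emph{$\eps$-shadows} $u_j$ on $[a_j,a_j+l_j)$.
\end{defn}

Each shadowing condition defines a closed set of points $x$, so by compactness infinitely many intervals are allowed as well. Note that the length of the first interval is unrestricted.

\section{Preparatory statements}\label{S3}

From now on the two systems, the measures $\mu,\nu,\xi$, the point $y$ and the set $\J$ are those of Theorem \ref{main}. The first lemma uses only the fact that the sequence $(S^iy)$ has distribution $\nu$ along $\J$.

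\begin{lem}\label{sample}
Let $G\subset X$ be compact and let $\lambda$ be a probability measure on $G\times Y$ with marginal $\nu$ on $Y$. Fix $L\in\N$ and $\delta>0$, and put $p=\frac1{L+1}$. There exist a set $A\subset[0,\infty)$ of integers and points $z_i=(u_i,v_i)\in G\times Y$, $i\ge0$, such that
\begin{enumerate}
\item $A$ has density $p$, and its distinct elements differ by at least $L$,
\item $d(v_i,S^iy)<\delta$ for every $i$,
\item $\frac1n\sum_{a\in A\cap[0,n)}\delta_{z_a}\to p\lambda$ along $\J$.
\end{enumerate}
\end{lem}

\begin{proof}
Partition $Y$ into finitely many nonempty Borel sets $C$ of diameter less than $\delta$, with $\nu$-null boundaries. Write $\lambda=\sum_C\nu(C)\lambda_C$, where $\lambda_C$ is a probability measure concentrated on $G\times C$ (arbitrary if $\nu(C)=0$). Let $C_i$ be the atom containing $S^iy$. Along $\J$, each atom $C$ occurs in $(C_i)$ with frequency $\nu(C)$, hence
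\begin{equation}\label{mean}
\frac1n\sum_{i<n}\lambda_{C_i}\to\lambda\quad\text{along }\J.
\end{equation}
Choose $\alpha,\beta,z_0,z_1,\dots$ independently at random, with $\alpha$ and $\beta$ uniform in the unit interval and $z_i$ distributed according to $\lambda_{C_i}$. Then (2) holds almost surely. Let
$$
A=\{i\ge0:\text{the fractional part of $\beta+i\alpha$ is less than }p\}.
$$
For $i\ne j$, the map $(\alpha,\beta)\mapsto(\beta+i\alpha,\beta+j\alpha)$ is a surjective endomorphism of the $2$-torus, so it preserves Lebesgue measure. Thus the events $\{i\in A\}$ are pairwise independent, each of probability $p$.

For $f\in C(G\times Y)$, the variables $W_i=\mathbf 1_A(i)f(z_i)$ are therefore uniformly bounded and pairwise independent, with $\E W_i=p\int f\,d\lambda_{C_i}$. By the strong law of large numbers,\footnote{We recall the standard proof. Since $\E V_n^2=O(1/n)$, the series $\sum_mV_{m^2}^2$ converges almost surely. By boundedness, $V_n-V_{m^2}=O(1/m)$ for $m^2\le n<(m+1)^2$.}
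$$
V_n=\frac1n\sum_{i<n}(W_i-\E W_i)\to0\quad\text{almost surely}.
$$
Taking $f=1$, we see that almost surely $A$ has density $p$. Letting $f$ range over a countable dense set and using \eqref{mean}, we see that almost surely (3) holds.

Finally, with positive probability $\frac1{L+1}<\alpha<\frac1L$. In that case $p<s\alpha<1-p$ for $1\le s<L$, so no two elements of $A$ differ by such an $s$. Hence some outcome has all the required properties.
\end{proof}

The second lemma says that any sufficiently long piece of an orbit can be continued to an approximate solution of the lifting problem.

\begin{lem}\label{step}
For each $\eps\in(0,1)$ there is $N(\eps)$ with the following property. For every $w\in X$ and every $t\in\J$ with $t\ge N(\eps)$, some $x\in X$ satisfies
\begin{enumerate}
\item[(a)] $d(T^ix,T^iw)\le\eps$ for $i\in[0,t)$,
\item[(b)] $\|\Sigma_x[t,n)-(n-t)\mu\|\le7\eps n$ for all $n\ge t$,
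\item[(c)] $\|\Sigma_{(x,y)}[t,n)-(n-t)\xi\|\le7\eps n$ for all $n\ge t$, $n\in\J$.
\end{enumerate}
\end{lem}

\begin{proof}
For $l\in\N$ put
$$
L=l+M_\eps(l),\qquad q=\frac l{L+1},\qquad G=\{u\in X:\|\Sigma_u[0,l)-l\mu\|\le\eps l\}.
$$
The set $G$ is compact. Using the ergodic theorem, fix $l$ so large that $\mu(G)>1-\eps$ and $q>1-\eps$. Pick $g\in G$, and let $\lambda$ be the image of $\xi$ under the map which fixes the points of $G\times Y$ and sends every other $(u,v)$ to $(g,v)$. The marginal of $\lambda$ on $Y$ is still $\nu$. Less than $\eps$ of the mass has been moved and $\xi$ is invariant, so
$$
\|\eta-\xi\|\le\eps,\quad\text{where }\ \eta=\frac1l\sum_{s<l}R^s_*\lambda.
$$
Take $\delta>0$ such that $d(v,v')<\delta$ implies $d(S^sv,S^sv')\le\eps$ for $s\in[0,l)$, and apply Lemma \ref{sample}. On the disjoint union $D=\bigcup_{a\in A}[a,a+l)$ define
$$
\zeta_{a+s}=R^sz_a\quad(a\in A,\ 0\le s<l),\qquad\text{and let }\ \sigma_n=\sum_{i\in D\cap[0,n)}\delta_{\zeta_i}.
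$$
Up to fewer than $l$ terms, $\sigma_n$ equals $\sum_{a\in A\cap[0,n)}\Sigma_{z_a}[0,l)$. By (1), $D$ has density $q$. Since all $u_a$ lie in $G$, we have $\limsup_n\|\frac1n\bar\sigma_n-q\mu\|\le\eps$. By (3), $\frac1n\sigma_n\to q\eta$ along $\J$. As $1-q<\eps$, we can choose $N(\eps)\ge L/\eps$ so that, for $n\ge N(\eps)$,
\begin{equation}\label{three}
|[0,n)\setminus D|\le\eps n,\qquad\|\bar\sigma_n-n\mu\|\le2\eps n,\qquad\|\sigma_n-n\xi\|\le2\eps n,
\end{equation}
the last inequality being asserted for $n\in\J$ only.

Now let $w$ and $t$ be given. Weak specification provides a point $x$ which $\eps$-shadows $w$ on $[0,t)$, and $\eps$-shadows $u_a$ on $[a,a+l)$ for every $a\in A$ with $a\ge t+M_\eps(l)$. Indeed, all the gaps are at least $M_\eps(l)$. This gives (a). Together with (2) and the choice of $\delta$, it also gives
$$
d(R^i(x,y),\zeta_i)\le\eps\quad\text{for all }i\in D,\ i\ge t+L.
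$$
Let $n\ge t$. Of the times in $[t,n)$, at most $\eps n$ lie outside $D$ and at most $L\le\eps n$ precede $t+L$. Comparing term by term, we get
$$
\|\Sigma_{(x,y)}[t,n)-(\sigma_n-\sigma_t)\|\le3\eps n.
$$
The last inequality in \eqref{three}, used at $n$ and at $t$, now yields (c). Projecting to $X$ and using the middle inequality instead, we obtain (b).
\end{proof}

\section{The main proof}\label{S4}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $t_1<t_2<\cdots$ in $\J$ with $t_k\ge N(2^{-k})$. Starting from any $x_0\in X$, let $x_k$ be the point given by Lemma \ref{step} for $\eps=2^{-k}$, $w=x_{k-1}$ and $t=t_k$. By (a), the points $x_k$ converge to some $x\in X$, and
\begin{equation}\label{close}
d(T^ix,T^ix_k)\le\sum_{j>k}2^{-j}=2^{-k}\quad\text{for }i\in[0,t_{k+1}).
\end{equation}
Let $n\in\J$, $n>t_1$. The interval $[t_1,n)$ splits into the intervals $[t_k,m_k)$, where $t_k<n$ and $m_k=\min\{t_{k+1},n\}\in\J$. By (c) and \eqref{close},
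$$
\|\Sigma_{(x,y)}[t_k,m_k)-(m_k-t_k)\xi\|\le8\cdot2^{-k}m_k.
$$
Summing over $k$, we obtain
\begin{equation}\label{last}
\Bigl\|\frac1n\Sigma_{(x,y)}[0,n)-\xi\Bigr\|\le\frac{t_1}n+8\sum_{k\ge1}2^{-k}\min\Bigl\{\frac{t_{k+1}}n,1\Bigr\}.
\end{equation}
The right-hand side tends to zero by dominated convergence, so $(x,y)$ generates $\xi$ along $\J$. With (b) in place of (c), the same bound holds for $\|\frac1n\Sigma_x[0,n)-\mu\|$ and \emph{all} $n>t_1$. Hence $x$ is generic for $\mu$.
\end{proof}

\begin{rem}
Ergodicity was needed only to make $\mu(G)$ large. For an arbitrary invariant $\mu$ one can take $G=X$. Then (a) and (c) remain valid, and we still get a pair $(x,y)$ generating $\xi$ along $\J$.
\end{rem}

\begin{rem}
The construction also covers the setting of \cite{K2}. By \cite{CT}, vague specification is equivalent to the following property: whenever $\frac1n\sum_{i<n}d(Tw_i,w_{i+1})\to0$, some $x\in X$ satisfies $\frac1n\sum_{i<n}d(T^ix,w_i)\to0$. Assume this in place of weak specification. For each $\eps=2^{-k}$, construct $D$ and $\zeta$ as in Lemma \ref{step}, with $L=l+1$, and choose the $t_k$ as above. For $i\in[t_k,t_{k+1})\cap D$ let $w_i$ be the first coordinate of $\zeta_i$, and choose the remaining $w_i$ arbitrarily. The estimates leading to \eqref{last} show that $(w_i)$ has distribution $\mu$, and that $(w_i,S^iy)$ has distribution $\xi$ along $\J$. By the first inequality in \eqref{three}, $w_{i+1}\ne Tw_i$ for at most $2\cdot2^{-k}m_k+1\le3\cdot2^{-k}m_k$ times $i\in[t_k,m_k)$. Summing as in \eqref{last}, we see that such times have density zero. The point $x$ supplied by the assumed property then satisfies the conclusion of Theorem \ref{main}.
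\end{rem}

\end{document}
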